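# Automorphisms of the one-one degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every automorphism of the partial order of one-one degrees, possibly after composition with complementation, keeps every set inside its own bounded finite-one degree. In particular, it fixes every finite-one degree and every many-one degree. Thus exactly two of the $2^{2^{\aleph_0}}$ automorphisms of the many-one degrees are induced by automorphisms of the one-one degrees. We also prove that many-one reducibility is first-order definable from one-one reducibility, and that a nontrivial cylinder is determined, up to computable isomorphism and complementation, by the order type of the one-one degrees above it. Bounded finite-one equivalence cannot be improved to one-one equivalence: the one-one degrees have $2^{2^{\aleph_0}}$ automorphisms.

## 1. Introduction

A many-one reduction is *one-one*, *bounded finite-one* or *finite-one* if its fibres have size at most one, have bounded size, or are finite, respectively. Thus
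$$\le_1\ \Rightarrow\ \le_{\rm bfo}\ \Rightarrow\ \le_{\rm fo}\ \Rightarrow\ \le_m .$$
Let $\mathcal D_1$ be the partial order of the one-one degrees $[A]$ of all sets $A\subseteq\mathbb N$. A set $Z$ is a *cylinder* if $Z\equiv_1Z\times\mathbb N$. The cylinders in a many-one degree form its greatest one-one degree. Call a cylinder *proper* if it is neither $\emptyset$ nor $\mathbb N$.

Write $\mathcal C_Z$ for the cone of one-one degrees $\ge[Z]$. Let $O$ be the set of even numbers and $\mathbf 0=[O]$. Following Lachlan [7], one often studies $\mathcal C_O$ instead of $\mathcal D_1$. We treat both structures.

### Previous results

Much is known about the inside of a many-one degree. Young [17] showed that it contains one or infinitely many one-one degrees. Richter, Stephan and Zhang [13], answering a question of Odifreddi, showed that a noncomputable many-one degree with more than one one-one degree contains an infinite antichain of them. They also developed the theory of the two intermediate reducibilities. Cintioli [2], extending Maslova's theorem for c.e. degrees [8], proved that every noncomputable many-one degree contains one or infinitely many finite-one degrees.

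We ask how much information this fine structure carries. The many-one degrees by themselves carry very little. Ershov and Palyutin [4] characterized them algebraically, leaving aside $\emptyset$ and $\mathbb N$. All their upper cones are isomorphic, and Shore showed that they have $2^{2^{\aleph_0}}$ automorphisms (see [10, Chapter VI]).

Weaker reducibilities behave differently. Automorphisms of the Turing degrees are the identity above $\mathbf 0''$ [15], and automorphisms of the truth-table degrees are the identity on a cone [1]. A recent preprint [11] proves rigidity of the Turing degrees; see [12] for subsequent work on the truth-table degrees.

For $\mathcal D_1$, Lachlan [7] studied initial segments, and Nerode and Shore [9] showed that the first-order theory has the complexity of second-order arithmetic. I know of no earlier theorem that locates the image of an arbitrary degree under an automorphism of $\mathcal D_1$.

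### New results

**Theorem A.** *Let $\pi$ be an automorphism of $\mathcal D_1$ or of $\mathcal C_O$. After composing $\pi$ with complementation if necessary,*
$$\pi[A]=[B]\quad\Longrightarrow\quad A\equiv_{\rm bfo}B. \tag{1}$$
*Moreover, $\pi$ then fixes the degree of every cylinder, and fixes $[A\oplus O]$ for every 1-generic or Martin-Löf random $A$.*

**Theorem B.** *For proper cylinders $Z$ and $Z'$, the partial orders $\mathcal C_Z$ and $\mathcal C_{Z'}$ are isomorphic if and only if $Z'\equiv_1Z$ or $Z'\equiv_1\overline Z$. Every such isomorphism satisfies (1), after composition with complementation if necessary.*

**Theorem C.** *The set of cylinder degrees and the relation $\le_m$ are first-order definable without parameters in $\mathcal D_1$, and in $\mathcal C_Z$ for every proper cylinder $Z$.*

**Theorem D.** *Both $\mathcal D_1$ and $\mathcal C_O$ have $2^{2^{\aleph_0}}$ automorphisms. There is a noncomputable set whose cone is isomorphic to $\mathcal C_O$.*

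By Theorem A, every relation on sets that is invariant under $\equiv_{\rm bfo}$ and under simultaneous complementation is preserved by all automorphisms of $\mathcal D_1$. Examples are finite-one, truth-table and Turing reducibility, the relation $B\equiv_TA'$, and being c.e. or co-c.e. The halting problem can be sent only to itself or to its complement. Theorem D shows that $\equiv_{\rm bfo}$ cannot be replaced by $\equiv_1$ in Theorem A, and that Theorem B needs cylinders.

### Method

Over a cylinder we single out the *free* sets. The one-one degrees many-one below a free set are described exactly by *weights*, which say how often each point is repeated. A diagonal argument shows that, on almost all free sets, an arbitrary isomorphism of cones preserves the arithmetic of weights. We use this to match individual points on the two sides. Finally, we place the base of the cone inside a free set in such a way that the errors in this matching can be avoided.

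Free sets relativize Cintioli's $m$-rigid sets [3], and weights refine the fibre profiles of [2]. Lemma 5.2 uses the coinfinite extension method familiar from exact pairs [16]. The use of the successor function in Lemma 6.3 recalls an argument of Kjos-Hanssen [6]. Beyond textbook computability theory [10, 14], we use only the $m$-rigidity of generic and random sets [3] and, for Theorem D, two standard facts about Baire category.

## 2. Preliminaries

A *colouring* is a function $A:D_A\to\{0,1\}$ whose domain is a c.e. subset of $\mathbb N$, or of a set effectively identified with $\mathbb N$. The function itself need not be computable. Sets are colourings with domain $\mathbb N$.

A *reduction* $r:A\to B$ is a partial computable map with domain $D_A$ and values in $D_B$ such that $B\circ r=A$. This defines the four reducibilities for colourings. We write $A\cong B$ if there is a bijective reduction. A colouring with infinite domain is isomorphic to a set, and so has a one-one degree.

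We write $A\oplus B$ for the disjoint sum, $nA$ for the sum of $n$ copies of $A$, and $A\times\mathbb N$ for the sum of infinitely many copies. The restriction of $A$ to a c.e. set $W\subseteq D_A$ is $A|W$. The notation $\subseteq^*$ means inclusion up to a finite set. We use the following elementary facts.

- $B\le_1A$ if and only if $B\cong A|W$ for some c.e. $W$.
- $A|(U\cup V)\le_1A|U\oplus A|V$, with isomorphism if $U$ and $V$ are disjoint.
- $B\le_{\rm bfo}A$ if and only if $B\le_1nA$ for some $n$.
- If $Z$ is a cylinder, then $B\le_mZ$ implies $B\le_1Z$. Every computable colouring reduces to every proper cylinder.
- A set $A$ is a cylinder if and only if $2A\le_1A$. Indeed, if $h_0,h_1:A\to A$ are injective reductions with disjoint ranges, then $(x,n)\mapsto h_1^nh_0(x)$ is injective.

**Lemma 2.1.** *Let $E$ be a c.e. equivalence relation on $D_A\sqcup D_B$ with monochromatic classes. If every class has at least as many elements in $D_B$ as in $D_A$, then $A\le_1B$.*

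*Proof.* Enumerate $D_A$. For each element in turn, search for an equivalent element of $D_B$ that has not yet been used. By hypothesis, the search succeeds. ∎

**Corollary 2.2.** *If $Z$ is a cylinder, then $[A\oplus Z]$ is the least upper bound of $[A]$ and $[Z]$.*

*Proof.* It suffices to show that $Z\le_1C$ implies $C\oplus Z\le_1C$. Take an injective reduction $r:Z\times\mathbb N\to C$. Link the source and target copies of each element of $D_C$, and link each $z\in D_Z$ to all $r(z,n)$. Apply Lemma 2.1 to the equivalence relation generated by these links. ∎

## 3. Cylinders are definable

**Proposition 3.1.** *Let $Z$ be a proper cylinder, and let all degrees range over $\mathcal C_Z$. A degree $\mathbf x$ is a cylinder degree if and only if for every $\mathbf y\ge\mathbf x$ there are $\mathbf j$ and $\mathbf u_0,\mathbf u_1\le\mathbf j$ such that:*

*(a) if $\mathbf b\le\mathbf j$ and $\mathbf b\not\le\mathbf x$, then $\mathbf x\le\mathbf b$ and $\mathbf b\not\le\mathbf y$;*

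*(b) $\mathbf u_0,\mathbf u_1\not\le\mathbf x$, but all their common lower bounds are $\le\mathbf x$.*

*Proof.* Suppose that $\mathbf x=[X]$ satisfies the condition, and take $\mathbf y=[X\times\mathbb N]$. Write $\mathbf j=[J]$ and $\mathbf u_i=[J|W_i]$. For c.e. $W\subseteq D_J$, put $\mathbf b(W)=[J|W\oplus Z]\le\mathbf j$. By (b), $\mathbf b(W_0\cap W_1)\le\mathbf x$.

Choose disjoint c.e. sets $V_i\subseteq W_i$ with $V_0\cup V_1=W_0\cup W_1$. Then $W_i=V_i\cup(W_0\cap W_1)$. If $\mathbf b(V_i)\le\mathbf x$, it follows that $\mathbf u_i\le[2X]\le\mathbf y$, contrary to (a) and (b). Hence (a) gives $\mathbf x\le\mathbf b(V_i)$ for both $i$, and
$$2X\le_1J|V_0\oplus J|V_1\oplus2Z\le_1J.$$
Since $[2X]\le\mathbf y$, condition (a) forces $2X\le_1X$. Thus $X$ is a cylinder.

Conversely, let $X$ be a cylinder and $\mathbf y=[Y]$ with $Y\subseteq\mathbb N$. We define $J:\mathbb N\to\{0,1\}$ by noneffective stages. At each stage $J$ is defined on a computable set $F$, with $J|F\le_mX$, and $F$ omits infinitely many numbers of each parity. We interleave the following steps and also ensure that every number is eventually coloured.

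1. Given a c.e. set $W$ with $W\setminus F$ infinite, choose an infinite computable subset of $W\setminus F$ of a single parity. Put a copy of $X$ on every second element of this subset.
2. Given a partial computable $r$ defined at some $x\notin F$, set $J(x)\ne Y(r(x))$.
3. Given a partial computable $r$ with $r(x)\downarrow\ne x$ for some $x\notin F$, arrange that $J(x)\ne J(r(x))$.

Call a c.e. set $W$ small if it is contained in $F$ at some stage. If $W$ is small, then $J|W\le_1X$. Otherwise, steps 1 and 2 give $X\le_1J|W$ and $J|W\not\le_mY$. This proves (a) for $\mathbf j=[J]$.

Let $\mathbf u_0,\mathbf u_1$ be the degrees of the restrictions of $J$ to the even and the odd numbers. Neither of these sets is small. A common lower bound has the form $[J|W]$, where $W$ consists of even numbers and is the domain of a reduction into the odd part of $J$. By step 3, $W$ is small. This proves (b). ∎

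**Proof of Theorem C.** The only minimal elements of $\mathcal D_1$ are $[\emptyset]$ and $[\mathbb N]$. Indeed, a set $A$ above neither has no infinite monochromatic c.e. set. Deleting $0$ from its domain then strictly lowers its degree, because the orbit of $0$ under an injective reduction $A\to A|(\mathbb N\setminus\{0\})$ would be such a set.

The join of the two minimal elements is $\mathbf 0$, so $\mathbf 0$ is definable. Proposition 3.1 now defines the cylinder degrees in each of our structures. Finally, $A\le_mB$ if and only if $[A]$ is below every cylinder degree above $[B]$. ∎

## 4. Free colourings and weights

Fix a proper cylinder $Z$. The notions in this section and the next are relative to $Z$.

A c.e. set $W\subseteq D_A$ is *trivial for $A$* if $A|W\le_mZ$. The trivial sets form an ideal $I(A)$ of c.e. sets, which contains the finite sets.

A *displacement* of $A$ is a reduction $A|W\to A$ with no fixed point. We call $A$ *free* if the domain of every displacement is trivial.

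Write $A\perp Y$ if every c.e. $W$ with $A|W\le_mY$ is trivial. Equivalently, every common many-one lower bound of $A$ and $Y$ is $\le_mZ$. This is also equivalent to $Z$ being the infimum of $A\oplus Z$ and $Y\oplus Z$ in the many-one degrees.

Freeness of $A$ and the relation $A\perp Y$ are preserved by isomorphisms, restrictions to c.e. sets, finite changes, and adding a summand $\le_mZ$. If $A$ and $B$ are free and $A\perp B$, then $A\oplus B$ is free. To see this, split the domain of a displacement according to the summands containing $x$ and $r(x)$.

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. A *weight* on $D_A$ is a function $\mu:D_A\to\overline{\mathbb N}$ for which $\{(x,i):i<\mu(x)\}$ is c.e. On that set define
$$A^\mu(x,i)=A(x).$$
Thus $A^\mu$ contains $\mu(x)$ copies of $x$. Preorder the weights by pointwise comparison outside a trivial set. The quotient is a lattice $L(A)$, under pointwise minimum and maximum. We write $1_W$ for the indicator of $W$.

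**Lemma 4.1.** *If $A$ is free, then $\mu\mapsto[A^\mu\oplus Z]$ is an order isomorphism from $L(A)$ onto*
$$\{[B]\in\mathcal C_Z:B\le_mA\oplus Z\}.$$
*The cylinder degrees correspond to the weights $\infty1_W$ with $W$ c.e.*

*Proof.* Given $[B]\in\mathcal C_Z$ and a reduction $r:B\to A\oplus Z$, put $\mu(x)=|r^{-1}(x)|$ for $x\in D_A$. Then $B\cong A^\mu\oplus B_1$ with $B_1\le_1Z$. Hence $B\equiv_1B\oplus Z\equiv_1A^\mu\oplus Z$.

Suppose that $\mu\le\nu$ outside $W$ and that $q:A|W\to Z$ is a reduction. In $A^\mu$ and $A^\nu\oplus(Z\times\mathbb N)$, link all copies of each $x$. If $x\in W$, also link them to all $(q(x),n)$. Lemma 2.1 gives $A^\mu\le_1A^\nu\oplus Z$, and hence $A^\mu\oplus Z\le_1A^\nu\oplus Z$.

Conversely, let $r:A^\mu\to A^\nu\oplus Z$ be an injective reduction. The set of $x$ having a copy sent into $Z$ is trivial. By freeness, so is the set of $x$ having a copy sent to a copy of some $y\ne x$. Outside these two sets, $\mu\le\nu$.

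The last assertion follows from $(A^\mu\oplus Z)\times\mathbb N\equiv_1A^{\infty\mu}\oplus Z$. ∎

**Lemma 4.2.** *A colouring $A$ is free if and only if the interval from $[Z]$ to $[A\oplus Z]$ has the following properties:*

*(a) distinct degrees in it are many-one inequivalent;*

*(b) its only cylinder degree is $[Z]$.*

*Proof.* If $A$ is free, the interval consists of the weights $1_W$, and both properties follow from Lemma 4.1.

Conversely, assume (a) and (b), and let $r$ be a displacement. Enumerate the pairs $(x,r(x))$, selecting a pair whenever neither entry occurs in a previously selected pair. Let $U$ and $V$ be the sets of first and second entries of selected pairs. They are disjoint and c.e., and $A|U\cong A|V$. Hence $2(A|U)\le_1A$.

By (a), $A|U\oplus Z\equiv_12(A|U)\oplus Z$, so this colouring is a cylinder. By (b), $U$ is trivial, and hence so is $V$. For every $x\in\operatorname{dom}r$, one of $x$ and $r(x)$ lies in $U\cup V$. Therefore $\operatorname{dom}r$ is trivial. ∎

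**Lemma 4.3.** *Suppose that $H,K$ are free and $H\oplus Z\equiv_1K\oplus Z$. There are a partition $D_H=V\sqcup N$ into c.e. sets, with $N$ trivial, and an injective reduction $r:H|V\to K$ such that*
$$K^\nu\oplus Z\equiv_1H^{\nu\circ r}\oplus Z$$
*for every weight $\nu$ on $D_K$. Here $\nu\circ r$ is taken to be zero on $N$.*

*Proof.* Take an injective reduction $r:H\to K\oplus Z$, and let $V,N$ be the preimages of the two summands. Then $H^{\nu\circ r}\cong K^{\nu1_{r(V)}}$. Taking $\nu=1$ shows that $1_{r(V)}=1$ in $L(K)$. Hence $\nu1_{r(V)}=\nu$ in $L(K)$ for every $\nu$. ∎

## 5. A uniformity principle

Let $D$ be an infinite computable set, let $S\subseteq D$ be c.e., and let $P:S\to\{0,1\}$ satisfy $P\le_mZ$. We allow $S=\emptyset$.

**Lemma 5.1.** *For every $Y$ there is a free extension $A:D\to\{0,1\}$ of $P$ such that $A\perp Y$ and $I(A)$ consists exactly of the c.e. sets $W\subseteq^*S$.*

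*Proof.* Colour $D\setminus S$ by finite extensions. For each partial computable $r$, use an uncoloured element of its domain, if there is one, to prevent $r$ from being a displacement. At another stage, do the same to prevent $r$ from being a reduction to $Y\oplus Z$. Each step colours at most two elements. Every surviving displacement or reduction has domain $\subseteq^*S$, and every c.e. set $\subseteq^*S$ is trivial. ∎

For a colouring $C$ of $\mathbb N\times D$, let $C_e=C(e,\cdot)$ be its $e$th *row*. Put
$$F_n=(\{0,\dots,n-1\}\times D)\cup(\mathbb N\times S).$$

**Lemma 5.2.** *Let $A_0,A_1,\dots$ be colourings of $D$ extending $P$, and let $Y$ be given. There is a colouring $C$ of $\mathbb N\times D$ such that each $C_e$ extends $P$ and differs finitely from $A_e$, and:*

*(a) the domain of every displacement of $C$ is contained in some $F_n$;*

*(b) every c.e. $W$ with $C|W\le_mY$ is contained in some $F_n$.*

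*Proof.* Start with $P$ in every row. At each stage $C$ is defined on some $F_n$. Consider the next partial computable candidate $r$ for a displacement or for a reduction to $Y$. If its domain is not contained in $F_n$, spoil it by colouring at most two new elements. In either case, extend $C$ to a larger $F_{n'}$ containing the newly coloured elements, copying the remaining values from the $A_e$. ∎

Say that a property holds for **almost all** members of a class of free colourings if there is a $Y$ such that it holds for every member $A$ with $A\perp Y$. By joining the witnesses $Y$, we can combine countably many such assertions.

**Lemma 5.3 (uniformity).** *Let $\mathcal K$ be the class of free colourings of $D$ that extend $P$. Let $\Phi_0,\Phi_1,\dots$ be arbitrary properties of members of $\mathcal K$, invariant under finite changes outside $S$. Suppose that, for almost all free $C$ with all rows in $\mathcal K$, there is an $e$ such that $C_e$ satisfies $\Phi_e$. Then a single $\Phi_e$ holds for almost all members of $\mathcal K$.*

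*Proof.* Let $Y$ witness the hypothesis. If the conclusion fails, successively choose $A_e\in\mathcal K$ failing $\Phi_e$, with
$$A_e\perp Y\oplus A_0\oplus\dots\oplus A_{e-1}.$$
Take $C$ from Lemma 5.2. For every $n$, the colouring
$$C|F_n\cong C_0\oplus\dots\oplus C_{n-1}\oplus(P\times\mathbb N)$$
is free and $\perp Y$. By (a) and (b), $C$ is free and $C\perp Y$. But every $C_e$ fails $\Phi_e$, a contradiction. ∎

## 6. Isomorphisms preserve weights

Throughout Sections 6 and 7, fix proper cylinders $Z,Z'\subseteq\mathbb N$ and an order isomorphism $\pi:\mathcal C_Z\to\mathcal C_{Z'}$. On the target side, triviality, freeness and $\perp$ refer to $Z'$. By Proposition 3.1, $\pi$ preserves cylinders and $\le_m$.

A *partner* of a free colouring $A$ is a colouring $H$ with
$$\pi[A\oplus Z]=[H\oplus Z'].$$
By Lemma 4.2, $H$ is free. By Lemma 4.1, there is a lattice isomorphism $\alpha:L(A)\to L(H)$ determined by
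$$\pi[A^\mu\oplus Z]=[H^{\alpha\mu}\oplus Z'].$$

**Lemma 6.1.** *The map $\alpha$ fixes every constant in $\overline{\mathbb N}$. For every c.e. $W\subseteq D_A$ there is a c.e. $W'\subseteq D_H$ such that $H|W'$ is a partner of $A|W$, and the associated isomorphism sends $\mu|W$ to $(\alpha\mu)|W'$.*

*Proof.* The constants $0$ and $\infty$ are the least and greatest elements. In either lattice,
$$\mu\ge n+1\iff\text{the only cylinder weight $c$ with $\mu\le n\vee c$ is $\infty$.}$$
The forward implication is immediate. For the converse, take $c=\infty1_{\{\mu>n\}}$. Induction now gives $\alpha(n)=n$.

Write $\alpha(\infty1_W)=\infty1_{W'}$. Since $\mu1_W=\mu\wedge\infty1_W$, we have $\alpha(\mu1_W)=(\alpha\mu)1_{W'}$. This proves the second assertion. ∎

An *operation* is a nondecreasing map $\Theta:\overline{\mathbb N}^2\to\overline{\mathbb N}$ that preserves suprema of nondecreasing sequences and whose restriction to $\mathbb N^2$ is a weight. We include unary operations by ignoring one argument. There are countably many operations, and they act pointwise on weights.

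Addition is an operation. If $s$ is a finite-valued weight on $\mathbb N$, then
$$s^-(y)=\sum_{z<y}s(z),\qquad s^+(y)=\sum_{z\le y}s(z),$$
extended to $\infty$ by suprema, are operations. On $\mathbb N$ they are finite and satisfy
$$s+s^-=s^+. \tag{2}$$

**Lemma 6.2.** *For almost all free $A:\mathbb N\to\{0,1\}$, and every partner of $A$,*
$$\alpha\Theta(\mu,\nu)=\Theta(\alpha\mu,\alpha\nu)$$
*for all weights $\mu,\nu$ and all operations $\Theta$.*

*Proof.* For any free $B$, define
$$\Theta_B(\mu,\nu)=\alpha^{-1}\Theta(\alpha\mu,\alpha\nu)\in L(B).$$
This is independent of the partner, since by Lemma 4.3 a change of partner acts on weights by composition. It is unaffected by finite changes to $B$ and commutes with computable renaming of the domain. By Lemma 6.1, it commutes with restriction to c.e. sets and agrees with $\Theta$ on constants.

It suffices to treat a fixed operation $\Theta$ and fixed weights $\mu,\nu$ on $\mathbb N$. Put $D=\mathbb N^2$. Regard $\mu$ as a weight on $D$ and on $\mathbb N\times D$ by setting $\mu(x,j)=\mu(e,x,j)=\mu(x)$, and do the same for $\nu$.

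List all weights on $\mathbb N\times D$ as $\Lambda_0,\Lambda_1,\dots$. For a free colouring $C$ of this set, $\Theta_C(\mu,\nu)$ is represented by some $\Lambda_e$. Then $\Theta_{C_e}(\mu,\nu)$ is represented by $\Lambda_e(e,\cdot)$. By Lemma 5.3, there are a single weight $\lambda$ on $D$ and a $Y$ such that
$$\Theta_B(\mu,\nu)=\lambda\ \text{ in }L(B)\qquad\text{for all free $B\perp Y$ with domain $D$.} \tag{3}$$

By Lemma 5.1, choose such a $B$ whose trivial sets are finite. Let $\sigma(x,j)=(x,j+1)$. Both $B$ and $B\circ\sigma$ satisfy (3), and $\mu,\nu$ are invariant under $\sigma$. Hence $\lambda\circ\sigma=\lambda$ outside a finite set. In particular, $\lambda(x,\cdot)$ is constant for all but finitely many $x$.

On each line $\{x\}\times\mathbb N$, the weights $\mu,\nu$ are constant. Restricting $B$ to that line gives $\lambda(x,j)=\Theta(\mu(x),\nu(x))$ for all but finitely many $j$. Together these facts show that $\lambda=\Theta(\mu,\nu)$ outside a finite subset of $D$.

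Finally, let $A\perp Y$ be a free colouring of $\mathbb N$. Put $A$ on $\mathbb N\times\{0\}$ and colour the rest of $D$ with $0$. Apply (3) to this colouring and restrict to $\mathbb N\times\{0\}$. ∎

Call a weight $f$ a *coordinate* for $A$ if $A$ has a partner $H$ with $D_H\subseteq\mathbb N$ and $\alpha f=\mathrm{id}$, where $\mathrm{id}(y)=y$.

**Lemma 6.3.** *There is a strictly increasing computable function $f:\mathbb N\to\mathbb N$ that is a coordinate for almost all free colourings of $\mathbb N$.*

*Proof.* Every free colouring has a coordinate, namely $\alpha^{-1}(\mathrm{id})$. By Lemma 6.1, coordinates restrict to coordinates. List the weights on $\mathbb N^2$ as $\Lambda_e$, and apply Lemma 5.3 to the properties "$\Lambda_e(e,\cdot)$ is a coordinate." We obtain a weight $f$ that is a coordinate for almost all free colourings of $\mathbb N$. Call such a weight *universal*.

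If $f$ is universal and $\sigma$ is strictly increasing and computable, then $f\circ\sigma$ is universal. Indeed, we can put a given colouring on the range of $\sigma$, extend it by zeros, and restrict the coordinate $f$ to that range.

Take $\sigma(x)=x+1$. Choose a free $A$ whose trivial sets are finite, which satisfies Lemma 6.2, and for which both $f$ and $f\circ\sigma$ are coordinates. Use a partner $H$ with $\alpha f=\mathrm{id}$. Compare it, by Lemma 4.3, with a partner witnessing that $f\circ\sigma$ is a coordinate. This shows that $\alpha(f\circ\sigma)$ is represented by a partial computable function $s$ with domain $D_H$. Extend $s$ by zeros to a finite-valued weight on $\mathbb N$. By (2),
$$\alpha(f\circ\sigma)+s^-(\alpha f)=s^+(\alpha f).$$
Lemma 6.2 therefore gives, for all sufficiently large $x$,
$$f(x+1)+s^-(f(x))=s^+(f(x)). \tag{4}$$

For every $n$ we have $\mathrm{id}\ge n$ in $L(H)$, so $f(x)\to\infty$. Also $\mathrm{id}\ne\infty$ in $L(H)$, since otherwise $D_H$ would be trivial and $L(H)\cong L(A)$ would have one element. Hence $f(x)$ is finite for infinitely many $x$.

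By (4), from some point on $f$ is finite and $f(x+1)=s(f(x))>0$. The last inequality implies $f(x)\in D_H$, where $s$ is computable. So after a finite change, $f$ is computable and tends to infinity. Composing it with a suitable strictly increasing computable function makes it strictly increasing, and preserves universality. ∎

Let $D$ be an infinite computable set. A *mirror* of a free colouring $A$ of $D$ is a colouring $A^*$ of **the same set** $D$ such that
$$\pi[A^\nu\oplus Z]=[(A^*)^\nu\oplus Z']\qquad\text{for every finite-valued weight $\nu$ on $D$.}$$

**Proposition 6.4.** *Almost all free colourings of $D$ have a mirror.*

*Proof.* We may assume $D=\mathbb N$. Let $A$ satisfy Lemmas 6.2 and 6.3, and choose a partner $H$ with $\alpha f=\mathrm{id}$. For a finite-valued weight $s$ on $\mathbb N$, we have $s\circ f+s^-(f)=s^+(f)$. Apply $\alpha$ and cancel the finite values of $s^-$. This gives
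$$\alpha(s\circ f)=s|D_H. \tag{5}$$

With $s=1_{D_H}$, equation (5) shows that $f^{-1}(D_H)\cup W=\mathbb N$ for some $W\in I(A)$. Both sets are c.e., so there is a computable $R\subseteq f^{-1}(D_H)$ whose complement is contained in $W$. Put $A^*=H\circ f$ on $R$ and $A^*=0$ elsewhere.

Given a finite-valued weight $\nu$, define $s(f(x))=\nu(x)$ for $x\in R$, and let $s$ vanish outside $f(R)$. Then $s\circ f=\nu$ in $L(A)$, and $H^{s|D_H}\oplus Z'\equiv_1(A^*)^\nu\oplus Z'$. By (5), $A^*$ is a mirror. ∎

**Lemma 6.5.** *Let $A^*$ be a mirror of $A$.*

*(a) $A^*$ is free, $I(A^*)=I(A)$, and $A$ is a mirror of $A^*$ for $\pi^{-1}$.*

*(b) If $\sigma$ is a computable injection from an infinite computable set into $D$, then $A^*\circ\sigma$ is a mirror of $A\circ\sigma$.*

*(c) Any two mirrors of $A$ agree outside a computable member of $I(A)$.*

*Proof.* For (a), use the weights $1$ and $1_W$ and the symmetry of the definition. For (b), transport weights along $\sigma$ and extend them by zeros.

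For (c), identify $D$ with $\mathbb N$ and apply Lemma 4.3 to two mirrors $H,K$. The sets $V,N$ partition $\mathbb N$, so they are computable. We have
$$H^{\mathrm{id}\circ r}\oplus Z'\equiv_1K^{\mathrm{id}}\oplus Z'\equiv_1H^{\mathrm{id}}\oplus Z'.$$
By Lemma 4.1, the computable set $N\cup\{x\in V:r(x)\ne x\}$ is trivial. Outside it, $H(x)=K(r(x))=K(x)$. ∎

## 7. Recovering the base of a cone

Mirrors were obtained by working modulo $Z$. We now show that they also retain information about the parts of a colouring that reduce to $Z$.

**Lemma 7.1 (locality).** *Let $D,S,P$ be as in Section 5. There is a $Y$ with the following property. If $A,B\perp Y$ are free colourings of $D$ extending $P$, with mirrors $A^*,B^*$, then*
$$A^*=B^*\quad\text{on }S\setminus(N_A\cup N_B)$$
*for some computable sets $N_A\in I(A)$ and $N_B\in I(B)$.*

*Proof.* There are countably many colourings of $\mathbb N\times S$ that are $\le_mZ'$. List them as $Q_0,Q_1,\dots$. Let $\Phi_e$ be the property of having a mirror that extends $Q_e(e,\cdot)$. It is invariant under finite changes, because finite variants have the same mirrors.

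By Proposition 6.4, almost every free $C$ whose rows extend $P$ has a mirror $C^*$. Since $\mathbb N\times S\in I(C)=I(C^*)$, the mirror extends some $Q_e$. By Lemma 6.5(b), $C_e$ satisfies $\Phi_e$.

Lemma 5.3 now gives a single colouring of $S$ such that almost every free extension of $P$ has a mirror extending it. Apply Lemma 6.5(c). ∎

**Proposition 7.2.** *Either $Z\le_mZ'$ or $\overline Z\le_mZ'$.*

*Proof.* Fix a c.e. noncomputable tree of binary strings, for example
$$T=\{0^n:n\in\mathbb N\}\cup\{0^n1:n\in\emptyset'\}.$$
Let $D=\mathbb N\times\mathbb N\times2^{<\omega}$, and let $(\varphi_e)$ effectively enumerate the partial computable functions on $D$. Define the c.e. set
$$S=\{(e,k,\tau):\tau\in T\text{ and }\varphi_e(e,k,\rho)\downarrow=0\text{ for all }\rho\preceq\tau\}.$$
Colour $S$ by $P(e,k,\tau)=Z(k)$. For $i=0,1$, put $\sigma_i(e,k,\tau)=(e,k,\tau i)$ and $S_i=\sigma_i^{-1}(S)$. Then $S_i\subseteq S$.

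Choose $Y$ to witness Proposition 6.4 for $D$, and to witness Lemma 7.1 for $P|S_0$, for $P|S_1$, and for the two constant colourings of $T\subseteq2^{<\omega}$. Choose $Y'$ to witness Lemma 7.1 for $\pi^{-1}$ and the two constant colourings of $T$. Enlarge $Y$ so that $\pi[Y\oplus Z]\ge[Y'\oplus Z']$. Since $\pi$ preserves $\le_m$, every mirror of a free colouring $\perp Y$ is then $\perp Y'$.

By Lemma 5.1, take a free extension $A\perp Y$ of $P$ whose trivial sets are exactly the c.e. sets $\subseteq^*S$. Let $A^*$ be a mirror.

*Step 1: finding a part of $D$ without errors.* Both $A$ and $A\circ\sigma_i$ are free, are $\perp Y$, and extend $P|S_i$. All their trivial sets are $\subseteq^*S$. By Lemmas 6.5(b) and 7.1, there is a computable $N\subseteq^*S$ such that
$$A^*(x)=A^*(\sigma_ix)\qquad(x\in S_i\setminus N,\ i=0,1). \tag{6}$$
After deleting finitely many elements, we may assume $N\subseteq S$.

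Choose $e$ so that $\varphi_e$ is the characteristic function of $N$. No triple $(e,k,\tau)$ lies in $N$: such a triple would lie in $S$, and so $\varphi_e(e,k,\tau)$ would be $0$. Thus $\varphi_e$ vanishes on all these triples, and
$$(e,k,\tau)\in S\iff\tau\in T.$$

Put $B_k=A(e,k,\cdot)$ and $B_k^*=A^*(e,k,\cdot)$. On $T$, the colouring $B_k$ is constant with value $Z(k)$. By (6) and induction on the length of a string, $B_k^*$ is also constant on $T$. Call its value $Z^*(k)$. Evaluating at the root of $T$ gives
$$Z^*\le_mA^*|S\le_mZ',$$
because $S\in I(A)=I(A^*)$.

*Step 2: comparing the constants.* Each $B_k$ is free and $\perp Y$, and $B_k^*$ is a mirror of it. Their trivial sets are the c.e. sets $\subseteq^*T$.

If $Z(k)=Z(l)$, Lemma 7.1 says that $B_k^*$ and $B_l^*$ agree on $T$ outside a computable set $\subseteq^*T$. Such a set cannot cover $T$, since $T$ is noncomputable. Hence $Z^*(k)=Z^*(l)$.

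By Lemma 6.5(a) and the choice of $Y'$, the same argument applies to $\pi^{-1}$ and gives the converse. So $Z(k)=Z(l)$ if and only if $Z^*(k)=Z^*(l)$. Therefore $Z^*=Z$ or $Z^*=\overline Z$. ∎

**Corollary 7.3.** *Either $Z'\equiv_1Z$ or $Z'\equiv_1\overline Z$.*

*Proof.* Composing $\pi$ with complementation if necessary, assume $Z\le_mZ'$. Proposition 7.2 for $\pi^{-1}$ gives $Z'\le_mZ$ or $\overline{Z'}\le_mZ$. In the second case,
$$Z'\le_m\overline Z\le_m\overline{Z'}\le_mZ.$$
Thus $Z\equiv_mZ'$ in both cases. Many-one equivalent cylinders are one-one equivalent. ∎

## 8. Proofs of Theorems A and B

Corollary 7.3 proves the first assertion of Theorem B, whose converse direction is immediate. From now on, $\pi A$ denotes any set of degree $\pi[A]$.

**Step 1: complementation is a global choice.** Let $\pi:\mathcal C_Z\to\mathcal C_{Z'}$ be an isomorphism. For $[X]\in\mathcal C_Z$, apply Corollary 7.3 to the restriction of $\pi$ to the cone above $X\times\mathbb N$. This gives
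$$\pi X\equiv_mX\quad\text{or}\quad\pi X\equiv_m\overline X. \tag{7}$$
We claim that one alternative holds for all $X$. Otherwise, choose $X_0,X_1$ with $\pi X_0\not\equiv_mX_0$ and $\pi X_1\not\equiv_m\overline{X_1}$. Put $U=X_0\oplus\overline{X_0}\oplus X_1\oplus\overline{X_1}$. By finite extensions, choose a set $G$ such that $\overline G\not\le_mU\oplus G$ and $G|W\not\le_mU$ for every infinite c.e. $W$.

Suppose that $\pi(U\oplus G)\equiv_mU\oplus G$. Then $\pi(X_0\oplus G)\le_mU\oplus G$, so (7) and the choice of $G$ force $\pi(X_0\oplus G)\equiv_mX_0\oplus G$. Hence
$$\overline{X_0}\equiv_m\pi X_0\le_mX_0\oplus G.$$
A reduction of $\overline{X_0}$ to $X_0\oplus G$ takes only finitely many values in the second summand, again by the choice of $G$. Thus $\overline{X_0}\le_mX_0$, and so $\overline{X_0}\equiv_mX_0$. This contradicts the choice of $X_0$.

If the other alternative of (7) holds for $U\oplus G$, compose $\pi$ with complementation and use $X_1$. This proves the claim. We may therefore assume that $\pi$ is an automorphism of $\mathcal C_Z$ fixing every many-one degree.

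An automorphism of $\mathcal D_1$ fixes the definable degree $\mathbf 0$, so we can normalize its restriction to $\mathcal C_O$ in the same way. Corollary 2.2 then gives $\pi A\oplus O\equiv_mA\oplus O$. In particular, $\pi A\equiv_mA$ for every noncomputable $A$. Steps 2 and 3 apply to a normalized automorphism of either structure.

**Step 2: free degrees are fixed.** Let $X$ be a proper cylinder whose degree lies in the structure. Then $\pi$ fixes $[X]$. Let $C$ be free over $X$, and let $H$ be a partner of $C$ for $\pi|\mathcal C_X$.

Since $H\oplus X\equiv_mC\oplus X$, Lemma 4.1 gives $H\oplus X\equiv_1C^\mu\oplus X$, where $\infty\mu=\infty$ in $L(C)$. Thus $\mu\ge1$, so $C\oplus X\le_1H\oplus X$. Lemma 4.2(a), applied to $H$, yields
$$\pi[C\oplus X]=[C\oplus X]. \tag{8}$$

A set is $m$-rigid if every total reduction of it to itself is the identity outside a finite set. Such a set is free over $O$: a displacement with infinite domain could be restricted to an infinite computable set and then extended by the identity. All 1-generic and all Martin-Löf random sets are $m$-rigid [3], so (8) proves the assertion about them in Theorem A.

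**Step 3: bounded finite-one degrees are fixed.** Let $A$ be a noncomputable set whose degree lies in the structure, and put $X=A\times\mathbb N$. Apply Lemma 5.2 with $S=\emptyset$, $Y=A$, and $A_e=A$ for all $e$. The resulting $C$ is free over $X$. Since $A$ is infinite and coinfinite,
$$A\le_1C_e\oplus C_{e+1}\qquad\text{and}\qquad C_e\le_12A$$
for every $e$. In particular, $[C]$ lies in the structure.

Let $E=\pi^{-1}C$. By (8) and Corollary 2.2, $E\oplus X\equiv_1C\oplus X$. Take an injective reduction $C\to E\oplus X$. By Lemma 5.2(b), the elements sent into $X$ lie in finitely many rows. All other rows are sent into $E$, so $A\le_1E$.

It follows that $\pi A\le_1C$, say $\pi A\cong C|W$. Since $\pi A\le_mA$, the set $W$ lies in the first $n$ rows for some $n$. Therefore $\pi A\le_12nA$. The same argument for $\pi^{-1}$ and $\pi A$ gives $A\le_{\rm bfo}\pi A$. This proves (1) for noncomputable $A$.

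**Step 4: computable sets.** In a cone $\mathcal C_Z$, the only possible computable degree is $\mathbf 0$, which is fixed. In $\mathcal D_1$, the degrees strictly below $\mathbf 0$ form two mutually incomparable chains of type $\omega$, given by the finite and the cofinite sets. So $\pi$ either fixes them pointwise or exchanges the chains.

A simple set is one-one above $\mathbb N$ but not above $\emptyset$, and the same holds for every set bounded finite-one equivalent to it. By Step 3, the chains are not exchanged. This completes the proofs of Theorems A and B. ∎

## 9. Proof of Theorem D

Both structures have cardinality $2^{\aleph_0}$, so only the lower bound on the number of automorphisms needs proof.

### The full structure

Call the elements of colour $1$ the *points* of a colouring. For $A$ with infinitely many points, let $A+1$ and $A-1$ be obtained by adding a point to the domain and deleting a point from it. These are well-defined, mutually inverse, order-preserving operations on the degrees of such colourings. Indeed, any two points can be interchanged, and under an injective reduction we can delete a point together with its image. This defines $A+k$ for $k\in\mathbb Z$.

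Write $A\approx B$ if $A|U\cong B|V$ for c.e. sets $U,V$ containing all but finitely many points of $A,B$, respectively. By Myhill's isomorphism theorem, this is an equivalence relation on degrees. Clearly $A\approx A+1$.

Choose any integer-valued function $k$ on the $\approx$-classes. Define
$$\pi_k[A]=[A+k(A)]$$
if $A$ has infinitely many points, and let $\pi_k$ fix all other degrees.

To see that $\pi_k$ preserves order, take an injective reduction $A\to B$. We may assume that $B$ has infinitely many points. If $A\approx B$, both degrees are shifted by the same amount. Otherwise, the reduction misses infinitely many points of $B$. Then $A\le_1B+j$ for every $j\in\mathbb Z$, and again $\pi_k[A]\le\pi_k[B]$. Since $\pi_{-k}$ is inverse to $\pi_k$, it is an automorphism.

If $A$ is immune, then $A+1\not\le_1A$, since iterating a reduction from the new point would enumerate an infinite subset of $A$. There are continuum many immune sets, and each $\approx$-class is countable. Hence we obtain $2^{2^{\aleph_0}}$ distinct automorphisms.

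### The cone above $\mathbf 0$

We repeat the argument with a different notion of point. By successive thinning, choose infinite computable sets $R_0\supseteq R_1\supseteq\cdots$, with strictly increasing minima, such that:

1. Every c.e. set contains some $R_n$ or is disjoint from some $R_n$.
2. If a partial computable injection $p$ is defined on some $R_n$, then there is an $m$ such that $p$ is increasing on $R_m$, and either $p|R_m=\mathrm{id}$ or $p(R_m)\cap R_m=\emptyset$.

Let $M=\{\min R_n:n\in\mathbb N\}$. Then $M$ is infinite and $M\subseteq^*R_n$ for all $n$. No $M|R_n$ is computable. Otherwise $M$ would have two disjoint infinite computable subsets, and by condition 1 each would contain some $R_m$.

A *point* of $A$ now means an injective reduction $M|R_n\to A$, where two reductions are identified if they agree on some $R_m$. These points have the following properties.

- Every point has a representative with computable range, by condition 2.
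- For every c.e. $W\subseteq D_A$, each point has a representative with range inside $W$ or disjoint from $W$, by condition 1. In the first case we say that $W$ contains the point.
- Distinct points have representatives with disjoint ranges. Indeed, if $p,q$ have no such restrictions, then $q^{-1}p$ is defined on some $R_n$. It preserves membership in $M$, so it cannot move any $R_m$ off itself. By condition 2, $p$ and $q$ represent the same point.
- Injective reductions map points injectively to points. A computable colouring has no points, and a finite variant of $M$ has exactly one.

For $[A]\ge\mathbf 0$, define
$$A+1=A\oplus M,\qquad A-1=A|(D_A\setminus\operatorname{ran}p)\oplus O,$$
where $p$ represents a point and has computable range. Shrinking $p$ changes the result only by a computable summand. Disjoint representatives with a common domain can be interchanged by a computable automorphism of $A$. Hence the degree of $A-1$ is well defined whenever $A$ has a point.

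As before, these operations preserve order and are mutually inverse. In particular, $[A]\mapsto[A+1]$ is an isomorphism from $\mathcal C_O$ onto the degrees in $\mathcal C_O$ that have a point. These form the cone above $M\oplus O$, which proves the last assertion of Theorem D.

The definitions of $\approx$ and $\pi_k$, and the proof that $\pi_k$ is an automorphism, now apply unchanged. It remains to find continuum many classes on which the shift is nontrivial.

Let $\Omega$ be the space of colourings of $\mathbb N^2$ all of whose rows are finite variants of $M$. Regard it as a product of countable discrete spaces, so that it is Polish. Each $C\in\Omega$ has infinitely many points. For each $Y$, the proof of Lemma 5.2, with $S=\emptyset$, shows that its conclusions hold for comeagre many $C\in\Omega$.

Suppose that they hold for $C$ with $Y=O$. An injective reduction $C\oplus M\to C\oplus O$ would be the identity on $C$ outside the first $n$ rows, for some $n$. It would therefore embed $C|F_n\oplus M$ in $C|F_n\oplus O$. This is impossible, since these colourings have $n+1$ and $n$ points. So the shift moves $[C\oplus O]$ for comeagre many $C$.

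The relation $C\oplus O\approx C'\oplus O$ is Borel on $\Omega$, since its definition uses only countable quantifiers. It implies that $C'|V\le_mC$ for a c.e. set $V$ meeting infinitely many rows. By Lemma 5.2(b) with $Y=C$, its classes are meagre. By the Kuratowski–Ulam and Mycielski theorems [5, 8.41 and 19.1], a Borel equivalence relation with meagre classes has continuum many pairwise inequivalent elements in every comeagre set. This supplies the required classes. ∎

## 10. Two questions

Theorem A shows that the unordered pair consisting of the degrees of the halting problem and its complement is invariant. Is this pair first-order definable in $\mathcal D_1$?

Theorems A and D show that, apart from complementation, automorphisms of $\mathcal D_1$ act only inside bounded finite-one degrees, and that there are many such automorphisms. Can they all be obtained from shifts like those of Section 9?
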